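\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\mr}{\mathrm}
\newcommand{\cl}{\overline}
\newcommand{\on}{\operatorname}

\title[A Gysin sequence and Hodge cohomology]{A Gysin sequence and Hodge cohomology of classifying stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14F40, 20G15, 55R40}

\begin{document}

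\begin{abstract}
Kubrak and Scavia proved that the Hodge and de Rham cohomology of $B\mr{PGL}_{4m+2}$, $B\mr{PSO}_{4m+2}$ and $B\mr{PSp}_{4m+2}$ over $\F_2$ agree with the mod $2$ singular cohomology of the corresponding classifying spaces, as rings in the first two cases and additively in the third. We give a short proof, which computes all three theories from one Gysin sequence. It needs no Eilenberg--Moore spectral sequence, no $p$-adic Hodge theory and no prior knowledge of the topological answer. It also gives a ring isomorphism in the symplectic case.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $G$ be a split reductive group over $\Z$ and let $p$ be a prime. There are three natural rings of mod $p$ characteristic classes for $G$. The classical one is the singular cohomology $H^*_{\mr{sing}}(BG(\C);\F_p)$. The other two are the Hodge cohomology $H^*_{\mr H}(BG/\F_p)$ and the de Rham cohomology $H^*_{\mr{dR}}(BG/\F_p)$ of the classifying stack in characteristic $p$.

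B.~Totaro \cite{Tot} showed that these rings are isomorphic when $p$ is not a torsion prime for $G$, and also for $G=\mr{SO}_n$ and $p=2$. He found that they differ for $\mr{Spin}_{11}$. E.~Primozic \cite{Pri} treated $G_2$ and the spin groups of small rank. For every $G$ one has Totaro's inequality
\[
\dim H^i_{\mr H}(BG/\F_p)\ge \dim H^i_{\mr{dR}}(BG/\F_p)\ge \dim H^i_{\mr{sing}}(BG(\C);\F_p),
\]
whose second half was proved by D.~Kubrak and A.~Prikhodko \cite{KP} using $p$-adic Hodge theory; see also \cite{BL}.

For the adjoint classical groups of degree $4m+2$, the mod $2$ singular cohomology was studied by A.~Kono and M.~Mimura \cite{Kon,KM1,KM2} and by H.~Toda \cite{Tod}. Kubrak and F.~Scavia \cite{KS} showed that Hodge and de Rham cohomology give the same answer. They construct an Eilenberg--Moore spectral sequence for stacks and compute its second page, a $\on{Cotor}$ algebra, by twisted tensor products. They deduce degeneration from Toda's theorem and Totaro's inequality, and then compare generators and relations with Toda's.

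\subsection*{Main results}
We give a direct proof of the following theorem. The subscript of $\mr{PSp}$ is the size of the matrices.

\begin{thm}\label{mainthm}
Let $m\ge0$, and let $\cl G$ be one of $\mr{PGL}_{4m+2}$, $\mr{PSO}_{4m+2}$, $\mr{PSp}_{4m+2}$ and $\mr{PSp}_{8m+4}$. There are isomorphisms of graded rings
\[
H^*_{\mr H}(B\cl G/\F_2)\simeq H^*_{\mr{dR}}(B\cl G/\F_2)\simeq H^*_{\mr{sing}}(B\cl G(\C);\F_2).
\]
\end{thm}

This contains the main theorem of Kubrak and Scavia \cite[Theorem 1.5]{KS}, whether the subscript in their symplectic case is read as the size or as the rank. In that case they obtain an isomorphism of vector spaces and leave the ring structure open. Apart from the K\"unneth formula and descent, our only cohomological input is the cohomology of $B\mu_2$ and of the classical groups $\mr{GL}_n$, $\mr{Sp}_{2n}$, $\mr{O}_{2n}$, $\mr{SO}_n$, which is also the starting point of \cite{KS}. The proof has two parts.

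\textit{Part 1. A Gysin sequence.} Take $\cl G=\mr{PGL}_{4m+2}$, and put $R=H^*(B\cl G)$ and $A=H^*(B\mr{GL}_{4m+2})$ in any of the three theories. The fibre $B\Gm$ of $B\mr{GL}_{4m+2}\to B\cl G$ has cohomology $\F_2[x]$, and there is a class $a\in A^4$ which restricts to $x^2$. After coning off $a$, the fibre has the cohomology of a $2$-sphere. This gives an exact sequence
\[
R\xrightarrow{\ e\ }R\xrightarrow{\ \rho\ }A/(a)\xrightarrow{\ \tau\ }R\xrightarrow{\ e\ }R,
\]
in which $d=\rho\tau$ can be read off from the action of the centre. The orthogonal and symplectic groups give spheres of dimensions $1$ and $4$ in the same way.

\textit{Part 2. The ring structure.} If $\on{Ann}(e)\cap eR=0$, the sequence forces
\[
R\simeq (\on{Ker}d)[e]/(e\cdot\on{Im}d).
\]
In suitable generators $d$ is given by $dp_i=q_i$ in all three theories, so the right side does not depend on the theory. The condition on $e$ holds by parity in the orthogonal case. In the other two cases it follows by restricting to a single subgroup.

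Several ingredients come from earlier work. The class $a$, the differential $d$, the cycles $b_i$ of Lemma \ref{homology} and the use of tensor product subgroups all have counterparts in Toda's computation \cite{Tod}, as recalled and adapted in \cite[\S\S5--7]{KS}. For $\mr{PGL}$ and $\mr{PSO}$ the resulting rings are the ones found in those papers. In topology, the characteristic classes of $\mr{Sp}(n)\mr{Sp}(1)$ used in Section \ref{sec:PGL} are classical \cite{MR,CCV}. The simplification comes from replacing the Eilenberg--Moore spectral sequence by the sequence above, and from the choice of the generators $p_i,q_i$. We neither use nor reprove the spectral sequence of \cite[Theorem 1.3]{KS}.

\subsection*{Applications to representation theory}
The argument respects the Hodge bigrading. It therefore also computes the cohomology of $\cl G$ with coefficients in the symmetric powers of its coadjoint representation; see Section \ref{sec:rep}.

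\section{Preliminaries}

\subsection{Three cohomology theories}\label{ssec:theories}
From now on $H^*(-)$ denotes any one of the three theories, with coefficients in $\F_2$, and $C(-)$ denotes its cochains.

In the Hodge and de Rham theories we work with smooth quasi-compact stacks over $\F_2$ with affine diagonal. These include $BG$ for every affine group scheme $G$ of finite type, smooth or not. The complex $C(S)$ is the derived global sections of $\bigoplus_i\Omega^i[-i]$, respectively of the de Rham complex, on the big \'etale site of $S$ \cite[\S1]{Tot}. We write $H^{i,j}=H^j(-,\Omega^i)$. In the singular theory our groups, which are all defined over $\Z$, are replaced by their complex points, stacks by spaces, and fibre products by homotopy fibre products. In each case $C(S)$ is a commutative algebra in the derived $\infty$-category of $\F_2$, so that cones are functorial.

All three theories satisfy the K\"unneth formula. For Hodge cohomology this is \cite[Proposition 5.1]{Tot}. The de Rham case follows, because the K\"unneth map respects the Hodge filtration, whose $i$-th step lies in degrees $\ge i$.

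Consider an exact sequence of affine groups of finite type
\begin{equation}\label{ext}
1\to K\to E\to Q\to1
\end{equation}
with $Q$ smooth. Put $X=BE$ and $Y=BQ$, and write $X_S=X\times_YS$ for $S\to Y$. Let $Y_\bullet$ be the \v Cech nerve of $\mr{pt}\to Y$, so that $Y_j=Q^j$. By descent along smooth covers,
\begin{equation}\label{descent}
C(Y)\simeq\on{Tot}C(Y_\bullet),\qquad C(X)\simeq\on{Tot}C(X_{Y_\bullet}).
\end{equation}
Each of the $j+1$ projections $Y_j\to Y_0$ identifies $X_{Y_j}$ with $BK\times Y_j$, in such a way that the map to $X$ factors through $BK$. It therefore gives an isomorphism
\begin{equation}\label{trivial}
H^*(X_{Y_j})\simeq H^*(BK)\otimes H^*(Y_j),
\end{equation}
under which $f\in H^*(X)$ pulls back to $f|_{BK}\otimes1$.

\begin{lemma}[Leray--Hirsch]\label{LH}
Suppose that homogeneous classes $f_\alpha\in H^*(BE)$, finitely many in each degree, restrict to a basis of $H^*(BK)$. Then they form a basis of $H^*(BE)$ over $H^*(BQ)$.
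\end{lemma}

\begin{proof}
They define a map $\prod_\alpha C(S)[-|f_\alpha|]\to C(X_S)$, natural in $S\to Y$. It is an equivalence for $S=Y_j$ by (\ref{trivial}), hence for $S=Y$ by (\ref{descent}).
\end{proof}

\subsection{Cohomology of the classical groups}
We write $\sigma_i$ for the $i$-th elementary symmetric polynomial. The cohomology of $B\Gm^n$ is the polynomial ring on the first Chern classes $y_1,\dots,y_n$. In the singular theory the following facts are classical \cite[Chapter III]{MT}. In the other two they are due to Totaro \cite[Theorem 9.2 and its proof, Proposition 10.1, Theorem 11.1, Lemma 11.3]{Tot}.

\begin{thm}\label{input}
\begin{enumerate}[label=(\alph*)]
\item Restriction identifies $H^*(B\mr{GL}_n)$ with the symmetric polynomials in $y_1,\dots,y_n$. The ring $H^*(B\mr{Sp}_{2n})$ is polynomial on generators of degrees $4,8,\dots,4n$.
\item Let $s\in H^2(B\mu_2)$ be the first Chern class of $\mu_2\subset\Gm$. Then $H^*(B\mu_2)$ is free over the polynomial ring $\F_2[s]$ on $1$ and a class $x$ of degree $1$. In Hodge cohomology $x\in H^{1,0}$.
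\item We have $H^*(B\mr{SO}_n)=\F_2[u_2,\dots,u_n]$ with $|u_j|=j$. For even $n$, the class $u_{2i}$ restricts to $\sigma_i(y)$ on the maximal torus. In singular cohomology the $u_j$ are the Stiefel--Whitney classes. In Hodge cohomology $u_{2i}\in H^{i,i}$ and $u_{2i+1}\in H^{i,i+1}$. The Hodge-to-de Rham spectral sequences of $B\mu_2$ and $B\mr{SO}_n$ degenerate, and the de Rham generators may be taken to be any lifts of the Hodge generators.
\item In Hodge cohomology $H^*(B\mr O_{2r})=\F_2[u_1,\dots,u_{2r}]$, with bidegrees as in (c). Restriction to $B\mr{SO}_{2r}$ kills $u_1$ and preserves the other $u_j$. Restriction to $B\mr O_2^r$ is injective and sends
\[
u_{2i}\mapsto\sigma_i(t_1,\dots,t_r),\qquad u_{2i-1}\mapsto\sum_j z_j\,\sigma_{i-1}(t_1,\dots,\widehat{t_j},\dots,t_r),
\]
where $z_j,t_j$ are the classes $u_1,u_2$ of the $j$-th factor.
\end{enumerate}
\end{thm}

\section{The Gysin sequence}

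Consider an extension (\ref{ext}) with $Q$ split semisimple, and let $\pi\colon X\to Y$ be the projection. Put
\[
R=H^*(BQ),\qquad A=H^*(BE),\qquad A'=H^*(B(E\times_QE)).
\]
We view $A'$ as an $A$-algebra through the first projection, and write $\phi\colon A\to A'$ for pull-back along the second.

\begin{prop}\label{gysin}
Let $a\in A$ be a homogeneous class which is a non-zero-divisor both in $A$ and in $H^*(BK)$. Suppose that $H^*(BK)/(a)$ has a basis consisting of $1$ and a class of degree $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item There are a class $e\in R^{k+1}$ and an exact sequence
\begin{equation}\label{eq:gysin}
R\xrightarrow{\ e\ }R\xrightarrow{\ \rho\ }A/(a)\xrightarrow{\ \tau\ }R\xrightarrow{\ e\ }R,
\end{equation}
where $\rho$ is induced by $\pi^*$ and $\tau$ has degree $-k$. The class $e$ is compatible with pull-back along homomorphisms $Q'\to Q$ for which the hypotheses remain valid.
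\item Suppose also that $\phi(a)$ is a non-zero-divisor, and that $A'/(\phi(a))$ is free over $A$ on $1$ and a class $x\in A'$ of degree $k$ which vanishes on the diagonal. Then, for all $f\in A/(a)$,
\[
\phi(f)=f+\rho\tau(f)\,x\qquad\text{in }A'/(a,\phi(a)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $S\to Y$ define $C(S)$-modules
\[
M(S)=\on{Cone}\bigl(C(X_S)[-|a|]\xrightarrow{\,a\,}C(X_S)\bigr),\qquad L(S)=\on{Cone}\bigl(C(S)\to M(S)\bigr).
\]
They are functorial in $S$, and $L(Y)\simeq\on{Tot}L(Y_\bullet)$ by (\ref{descent}). By hypothesis the cohomology of $L(Y_0)$ is spanned by one class $\theta_0$, of degree $k$. By (\ref{trivial}), $H^*(L(Y_j))$ is a free $H^*(Y_j)$-module of rank one, generated by the pull-back of $\theta_0$ along any of the projections $Y_j\to Y_0$. In particular every $L(Y_j)$ lies in degrees $\ge k$. So $H^k(L(Y))$ is the equalizer of the two maps $H^k(L(Y_0))\to H^k(L(Y_1))$.

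The two pull-backs of $\theta_0$ to $Y_1=Q$ differ by a unit of $H^0(Q)$. This ring is $\F_2$ in the singular theory and a subring of $\mathcal O(Q)$ in the other two. An invertible function on a semisimple group is constant, by Rosenlicht's lemma, so the unit is $1$. Hence there is a unique Thom class $\theta\in H^k(L(Y))$ restricting to $\theta_0$.

Multiplication by $\theta$ is a natural map $C(S)[-k]\to L(S)$. It is an equivalence for $S=Y_j$, hence for $S=Y$. Since $H^*(M(Y))=A/(a)$, the long exact sequence of $C(Y)\to M(Y)\to L(Y)$ is (\ref{eq:gysin}), with $e$ the boundary of $\theta$. Compatibility with pull-back follows from the uniqueness of $\theta$.

(b) Take $S=X$, so that $X_S=B(E\times_QE)$. Then $H^*(M(X))=A'/(\phi(a))=A\oplus Ax$ and $H^*(L(X))=Ax$. The pull-back of $\theta$ is non-zero, because $Y_0\to Y$ lifts to $X$, so it equals $x$. For $f\in A$, naturality of $M\to L$ along $\pi$ now gives
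\[
\phi(f)\equiv f_0+\pi^*\tau(f)\,x\pmod{\phi(a)}
\]
for some $f_0\in A$. Restricting to the diagonal shows that $f_0\equiv f\pmod a$.
\end{proof}

\section{Computation of the ring structure}

This section is pure algebra. We define the ring which will be the answer, and show how to recognize it from (\ref{eq:gysin}).

\begin{constr}\label{model}
Let $k\in\{1,2,4\}$ and $r\ge1$. Put
\[
\Lambda=\F_2\ \ (k=1),\qquad \Lambda=\F_2[c]\ \ (k=2),\qquad \Lambda=\F_2[w_2,w_3,c]\ \ (k=4),
\]
where $|w_j|=j$ and $|c|=k$. For $k=1$ set $c=0$. Let
\[
P=\Lambda[p_2,q_2,\dots,p_r,q_r],\qquad |p_i|=2ik,\quad |q_i|=(2i-1)k.
\]
Consider the $\Lambda$-algebra homomorphism
\begin{equation}\label{psi}
P\to P[x]/(x^2+cx),\qquad p_i\mapsto p_i+q_ix,\quad q_i\mapsto q_i,
\end{equation}
and write it as $f\mapsto f+d(f)x$. Then $d$ is $\Lambda$-linear of degree $-k$, and
\[
d(fg)=d(f)g+f\,d(g)+c\,d(f)d(g).
\]
This formula shows that $\on{Ker}d^2$ is a subring. It contains the generators, so $d^2=0$. Thus $Z=\on{Ker}d$ is a ring and $I=\on{Im}d$ is an ideal of $Z$. We set
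\[
R_{k,r}=Z[e]/(eI),\qquad |e|=k+1.
\]
\end{constr}

\begin{lemma}\label{homology}
The elements $b_i=p_i^2+cp_iq_i$ lie in $Z$ and are algebraically independent over $\Lambda$. We have
\[
Z=\Lambda[b_2,\dots,b_r]\oplus I,\qquad I=Z\cap(q_2,\dots,q_r).
\]
\end{lemma}

\begin{proof}
The map (\ref{psi}) sends $b_i$ to $b_i+q_i^2(x^2+cx)=b_i$. Modulo the ideal $(q_2,\dots,q_r)$ we have $d=0$ and $b_i=p_i^2$. So this ideal contains $I$ and meets $\Lambda[b]$ trivially, and the $b_i$ are algebraically independent. It remains to prove that $Z=\Lambda[b]+I$.

Modulo $c$, the map $d$ is a derivation, and $(P/cP,d)$ is the tensor product of $\Lambda/(c)$ with the complexes $\F_2[p_i,q_i]$. Since $d(p_i^jq_i^l)=jp_i^{j-1}q_i^{l+1}$, the homology of $\F_2[p_i,q_i]$ is $\F_2[p_i^2]$. Hence every homogeneous $f\in Z$ has the form $g+dh+cf'$ with $g\in\Lambda[b]$. If $c=0$ we are done. Otherwise $c\,df'=0$, so $f'\in Z$, and we conclude by induction on the degree.
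\end{proof}

\begin{prop}\label{recognition}
Let $R$ be a non-negatively graded commutative $\F_2$-algebra, and let $e\in R^{k+1}$. Suppose we have an exact sequence
\[
R\xrightarrow{\ e\ }R\xrightarrow{\ \rho\ }P\xrightarrow{\ \tau\ }R\xrightarrow{\ e\ }R
\]
in which $\rho$ is a homomorphism of graded rings, $\tau$ has degree $-k$, and $\rho\tau=d$. If
\begin{equation}\label{key}
\on{Ann}(e)\cap eR=0,
\end{equation}
then $R\simeq R_{k,r}$ as graded rings.
\end{prop}

\begin{proof}
Put $J=\on{Ann}(e)=\on{Im}\tau$. By (\ref{key}), $\rho$ is injective on $J$. So it maps $J$ isomorphically onto $I$, and $\on{Im}\rho=\on{Ker}\tau=\on{Ker}\rho\tau=Z$.

We define a section $\iota\colon Z\to R$ of $\rho$ using Lemma \ref{homology}. On the polynomial ring $\Lambda[b]$ it is the ring homomorphism given by homogeneous lifts of the generators. On $I$ it is the inverse of $\rho|_J$. For $z\in Z$ and $z'\in I$, both $\iota(z)\iota(z')$ and $\iota(zz')$ lie in $J$ and map to $zz'$, so they are equal. Thus $\iota$ is a ring homomorphism. It extends to a map $Z[e]/(eI)\to R$, which is surjective by induction on the degree because $\on{Ker}\rho=eR$.

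Write an element of the kernel as $z+\sum_{j\ge1}g_je^j$, with $z\in Z$ and $g_j\in\Lambda[b]$. Applying $\rho$ gives $z=0$. Suppose $g_j$ is the first non-zero coefficient. Then $y=\iota(g_j)+\iota(g_{j+1})e+\cdots$ is killed by $e^j$, hence by $e$, by (\ref{key}). So $g_j=\rho(y)$ lies in $I\cap\Lambda[b]=0$, a contradiction.
\end{proof}

\begin{example}
For $k=1$ and $r=3$, put $y=d(p_2p_3)$. Then
\[
R_{1,3}=\F_2[e,q_2,q_3,b_2,y,b_3]/(eq_2,\ eq_3,\ ey,\ y^2+q_2^2b_3+q_3^2b_2),
\]
with generators of degrees $2,3,5,8,9,12$. By Theorem \ref{thm-pso} this is the cohomology of $B\mr{PSO}_6=B\mr{PGL}_4$.
\end{example}

\section{Hodge cohomology of \texorpdfstring{$B\mr{PGL}_{4m+2}$, $B\mr{PSp}_{4m+2}$ and $B\mr{PSp}_{8m+4}$}{BPGL and BPSp}}\label{sec:PGL}

We treat the linear and symplectic groups together. Let
\[
(G_n,\Gamma,k)=(\mr{GL}_n,\Gm,2)\qquad\text{or}\qquad(\mr{Sp}_{2n},\mu_2,4),
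\]
and put $K=G_1$ and $\cl G_n=G_n/\Gamma$. The exceptional isomorphisms $\mr{PGL}_2\simeq\mr{SO}_3$ and $\mr{PSp}_4\simeq\mr{SO}_5$ show that $\cl G_2\simeq\mr{SO}_{k+1}$. They also show that $\Lambda_0\coloneqq H^*(B\cl G_1)$ is $\F_2$ for $k=2$, and is a polynomial ring $\F_2[w_2,w_3]$ with $|w_j|=j$ for $k=4$. Thus $\Lambda=\Lambda_0[c]$.

If $G$ is a product of groups $G_n$, put $G^+=(K\times G)/\Gamma$, with $\Gamma$ embedded diagonally. This group is an extension of $\cl G_1$ by $G$, which makes $H^*(BG^+)$ a $\Lambda_0$-algebra. It is also an extension of $G/\Gamma$ by $K$. We will apply Proposition \ref{gysin} to
\begin{equation}\label{ext-plus}
1\to K\to G_n^+\to\cl G_n\to1.
\end{equation}
For $k=2$ the map $(g_0,g)\mapsto g_0^{-1}g$ identifies $G^+$ with $G$, and (\ref{ext-plus}) is the usual central extension.

\subsection{Chern classes}
We will use twice that a graded map between non-negatively graded free $\Lambda_0$-modules is injective if it is injective modulo $\Lambda_0^{>0}$. Given a class $t$ on $BK^+$ and a homomorphism $(g,g')$ into $K^+=K^2/\Gamma$, we write $t(g,g')$ for the pull-back of $t$.

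\begin{lemma}\label{chern}
There are classes $t\in H^k(BK^+)$ and $c_i\in H^{ki}(BG_n^+)$, $1\le i\le n$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $H^*(BK^+)=\Lambda_0[t]$ and $H^*(BG_n^+)=\Lambda_0[c_1,\dots,c_n]$. For a product $G$, the ring $H^*(BG^+)$ is the tensor product over $\Lambda_0$ of the rings of the factors.
\item The class $t(1,g)$ generates $H^*(BK)$ and restricts to $s^{k/2}$ on $B\mu_2$.
\item We have $t(g,g)=0$, and $t(g_1,g_2)=t(g_0,g_1)+t(g_0,g_2)$ on $B(K^3/\Gamma)$.
\item Let $g_0,\dots,g_n$ be the coordinates on $(K^n)^+\subset G_n^+$, and put $t_i=t(g_0,g_i)$. Restriction to $B(K^n)^+$ is injective and sends $c_i$ to $\sigma_i(t_1,\dots,t_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=2$ these are the usual Chern classes. Let $k=4$, and let $W$ and $V$ be the standard representations of $K$ and $G_n$. The space $W\otimes V=V\oplus V$ carries the invariant split quadratic form $(v,v')\mapsto\langle v,v'\rangle$. This gives a homomorphism $G_n^+\to\mr{SO}_{4n}$. Let $v_i$ be the pull-back of $u_{4i}$. On the maximal torus of $G_n$ it restricts to
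\[
\sigma_{2i}(y_1,y_1,\dots,y_n,y_n)=\sigma_i(y_1^2,\dots,y_n^2).
\]
These polynomials are algebraically independent. Comparing Poincar\'e series with Theorem \ref{input}(a), we see that $H^*(BG_n)=\F_2[v_1,\dots,v_n]$. We also see that this ring injects into the cohomology of the torus, and hence into $H^*(BK^n)$. By Lemma \ref{LH}, $H^*(BG_n^+)=\Lambda_0[v_1,\dots,v_n]$. The same lemma and the K\"unneth formula give the assertion about products.

For $n=1$ the diagonal is a section of $K^+\to\cl G_1$. Let $t$ be $v_1$ minus the element of $\Lambda_0$ to which it restricts on the diagonal. Then $H^*(BK^+)=\Lambda_0[t]$, $t(g,g)=0$, and (b) holds. For degree reasons
\[
t(g_1,g_2)=\beta+\alpha_1t(g_0,g_1)+\alpha_2t(g_0,g_2),\qquad \beta\in\Lambda_0,\quad\alpha_i\in\F_2.
\]
Setting $g_1=g_0$ gives $\beta=0$ and $\alpha_2=1$. Setting $g_1=g_2$ then gives $\alpha_1=1$. This proves (c).

The restriction $\Lambda_0[v_1,\dots,v_n]\to\Lambda_0[t_1,\dots,t_n]$ is injective, because it is so modulo $\Lambda_0^{>0}$. Its image consists of symmetric polynomials, because the permutations of the factors of $K^n$ are induced by inner automorphisms of $G_n^+$. By Poincar\'e series, the image contains all symmetric polynomials. We define $c_i$ to be the preimage of $\sigma_i(t_1,\dots,t_n)$, which proves (d) and completes (a).
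\end{proof}

\subsection{Computation of \texorpdfstring{$\phi$}{phi}}
For the extension (\ref{ext-plus}) we have $A=\Lambda_0[c_1,\dots,c_n]$. The group $E\times_QE$ is $(G_n\times K)^+$, with coordinates $(g_0,g,g_0')$ and projections $(g_0,g)$ and $(g_0',g)$. Thus $A'=A[x]$, where $x=t(g_0,g_0')$. The class $x$ vanishes on the diagonal and restricts to the generator of $H^*(BK)$ on $\{g_0=g=1\}$.

\begin{lemma}\label{shift}
The map $\phi$ is $\Lambda_0$-linear. Applied to the coefficients of $F(T)=T^n+c_1T^{n-1}+\dots+c_n$, it gives $F(T+x)$.
\end{lemma}

\begin{proof}
In degrees $<k$ we have $A'=A$, and restriction to the diagonal shows that $\phi$ is the identity there. The ring $\Lambda_0$ is generated in these degrees. By Lemma \ref{chern}(d), the second claim can be checked on $(K^n\times K)^+$. There $F(T)=\prod_i(T+t_i)$, and $\phi(t_i)=t(g_0',g_i)=x+t_i$ by Lemma \ref{chern}(c).
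\end{proof}

Now let $n=2r$ with $r$ odd. Put $c=c_1$ and $U=T^2+cT$. There is a unique expansion $F=F_0(U)+TF_1(U)$ with
\[
F_0(U)=U^r+p_1U^{r-1}+\dots+p_r,\qquad F_1(U)=q_1U^{r-1}+\dots+q_r.
\]
The coefficient of $T^{n-1}$ gives $c=rc+q_1$, so $q_1=0$. The other coefficients express $c_2,c_3,c_4,\dots$ in terms of $p_1,q_2,p_2,\dots$ by a unitriangular change of variables over $\F_2[c]$. So, with $a=p_1$ and $P$ as in Construction \ref{model},
\[
A=P[a].
\]
We have $\phi(c)=c+nx=c$. The substitution $T\mapsto T+x$ sends $U$ to $U+h$, where $h=x^2+cx$. Lemma \ref{shift} therefore gives
\[
\phi(F_0)(U)=F_0(U+h)+xF_1(U+h),\qquad\phi(F_1)(U)=F_1(U+h).
\]
Since $r$ is odd and $q_1=0$, it follows that
\begin{equation}\label{phi-pq}
\phi(a)=a+h,\qquad \phi(p_i)\equiv p_i+q_ix,\quad\phi(q_i)\equiv q_i\pmod h.
\end{equation}
In particular $a$ restricts to the square of the generator of $H^*(BK)$, and all the hypotheses of Proposition \ref{gysin} hold. Modulo $(a,\phi(a))=(a,h)$, the map $\phi$ is (\ref{psi}). We obtain the sequence (\ref{eq:gysin}), with $A/(a)=P$ and $\rho\tau=d$.

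\subsection{Restriction to a subgroup}
It remains to check (\ref{key}). Consider the homomorphism
\[
G_2\times\mu_2^r\to G_n,\qquad(g,\epsilon)\mapsto\on{diag}(\epsilon_1g,\dots,\epsilon_rg).
\]
It induces $D\coloneqq\cl G_2\times\mu_2^r\to\cl G_n$. The pull-back of (\ref{ext-plus}) to $D$ is $G_2^+\times\mu_2^r$.

\begin{lemma}\label{detect}
\begin{enumerate}[label=(\alph*)]
\item The image of $e$ in $H^*(BD)$ is a non-zero-divisor.
\item If $y\in R$ restricts to zero in $H^*(BD)$, then $\rho(y)\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $H^*(BD)=H^*(B\cl G_2)\otimes H^*(B\mu_2^r)$, and the first factor is a domain. Looking at components of lowest degree in the second factor, we see that it suffices to show that $e$ is non-zero on $B\cl G_2$.

The class $a$ is non-zero on $BK$, hence is a non-zero-divisor in the domain $H^*(BG_2^+)$. So Proposition \ref{gysin}(a) applies over $\cl G_2$. If $e$ vanished there, $H^*(B\cl G_2)$ would embed in $\Lambda_0[c_1,c_2]/(a)$. In degrees $<2k$ this ring agrees with a polynomial ring on generators of degrees $2,\dots,k$. But $H^*(B\cl G_2)=\F_2[u_2,\dots,u_{k+1}]$ has larger dimension in degree $k+1$.

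(b) We restrict further, along
\[
K^+\times\mu_2^r\to G_2^+\times\mu_2^r,\qquad(g_0,g_1,\epsilon)\mapsto(g_0,\on{diag}(g_0,g_1),\epsilon).
\]
The composite map to $G_n^+$ lands in $(K^n)^+$. By Lemma \ref{chern}(c), the roots of $F$ become
\[
\eta_j\coloneqq t(g_0,\epsilon_jg_0)\quad\text{and}\quad t(g_0,\epsilon_jg_1)=\eta_j+t(\epsilon_jg_0,\epsilon_jg_1)=\eta_j+t,\qquad1\le j\le r.
\]
Hence $c\mapsto rt=t$ and $F\mapsto\prod_j(U+\eta_j^2+t\eta_j)$. That is, $q_i\mapsto0$, and $p_i$ maps to the $i$-th elementary symmetric polynomial in the $\eta_j^2+t\eta_j$.

The class $\eta_j$ is pulled back from $\cl G_1\times\mu_2^r$. So modulo $\Lambda_0^{>0}$ it is $t(1,\epsilon_j)=s_j^{k/2}$, where $s_j$ is the class $s$ of the $j$-th factor. The images of $c,p_1,\dots,p_r$ are therefore algebraically independent modulo $\Lambda_0^{>0}$, and $\Lambda_0[c,p_1,\dots,p_r]$ maps injectively. Thus the kernel of $A\to H^*(B(K^+\times\mu_2^r))$ is $(q_2,\dots,q_r)$.

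For $y$ as in the statement, $\pi^*y$ lies in this kernel. Also $d\rho(y)=\rho\tau\rho(y)=0$. So $\rho(y)\in Z\cap(q_2,\dots,q_r)=I$ by Lemma \ref{homology}.
\end{proof}

\begin{thm}\label{thm-pgl}
In each of the three theories there are isomorphisms of graded rings
\begin{gather*}
H^*(B\mr{PGL}_{4m+2})\simeq R_{2,2m+1},\qquad H^*(B\mr{PSp}_{8m+4})\simeq R_{4,2m+1},\\
H^*(B\mr{PSp}_{4m+2})\simeq\F_2[w_2,w_3,c_2,\dots,c_{2m+1}],\qquad|c_i|=4i.
\end{gather*}
\end{thm}

\begin{proof}
Let $n=2r=4m+2$, and let $N$ be the kernel of $R\to H^*(BD)$. By Lemma \ref{detect}(a), $ey\in N$ implies $y\in N$. In particular $\on{Ann}(e)\subset N$. We show by induction on the degree that equality holds.

Let $y\in N$ be homogeneous. By Lemma \ref{detect}(b), $\rho(y)=\rho\tau(f)$ for some $f$, so $y=\tau(f)+ey'$. Since $\tau(f)\in\on{Ann}(e)\subset N$, we get $ey'\in N$, and so $y'\in N$. By induction $ey'=0$, and $y=\tau(f)\in\on{Ann}(e)$.

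Thus $ey\in\on{Ann}(e)$ implies $y\in\on{Ann}(e)$, which is (\ref{key}). Proposition \ref{recognition} gives the first two isomorphisms.

For the third, let $k=4$ and $n=2m+1$. Then $\phi(c_1)=c_1+x$ by Lemma \ref{shift}, so $c_1$ restricts to the generator of $H^*(BK)$. By Lemma \ref{LH}, $A=R[c_1]$. Hence $R\simeq A/(c_1)=\Lambda_0[c_2,\dots,c_n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} for $\mr{PGL}$ and $\mr{PSp}$]
The rings in Theorem \ref{thm-pgl} do not depend on the theory.
\end{proof}

\section{Hodge cohomology of \texorpdfstring{$B\mr{PSO}_{4m+2}$}{BPSO}}\label{sec:PSO}

\subsection{The action of the centre}
Let $E$ be a group with a central subgroup $\mu_2$, and let $Q=E/\mu_2$. Then $E\times_QE\simeq E\times\mu_2$, and
\[
\phi\colon H^*(BE)\to H^*(BE)\otimes H^*(B\mu_2)
\]
is induced by multiplication. The ideal $(s)\subset H^*(B\mu_2)$ consists of everything in degrees $\ge2$. So we can write
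\[
\phi(f)\equiv f+\partial(f)x\pmod s,
\]
and $\partial$ is a derivation of degree $-1$. It commutes with pull-back along homomorphisms which are the identity on $\mu_2$.

The next lemma is the first-order part of the coaction formula in \cite[\S7.2]{KS}. As there, we reduce to $\mr O_2$, which we handle by a cocycle computation.

\begin{lemma}\label{partial}
The generators of $H^*(B\mr{SO}_{2r})$ can be chosen so that $\partial u_{2i}=u_{2i-1}$ for $2\le i\le r$.
\end{lemma}

\begin{proof}
In singular cohomology this is the formula for the Stiefel--Whitney classes of a tensor product with a line bundle, which gives $\partial u_j=(2r-j+1)u_{j-1}$.

In Hodge cohomology it suffices to show that $\partial u_2=u_1$ on $B\mr O_2$. Indeed, $\partial t_j=z_j$ on $B\mr O_2^r$ then gives $\partial u_{2i}=u_{2i-1}$ by Theorem \ref{input}(d) and the Leibniz rule. Since $H^1(B\mr O_2)=\F_2u_1$, we only need $\partial u_2\neq0$.

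Write $\mr O_2=\Gm\rtimes\langle\gamma\rangle$, where $\gamma$ exchanges the variables of the form $X_1X_2$, and let $\lambda$ be the coordinate on $\Gm$. In characteristic $2$, the $1$-form equal to $\mr d\lambda/\lambda$ on both components of $\mr O_2$ is a cocycle in the \v Cech complex $\Omega^1(\mr O_2^\bullet)$. Let $\omega\in H^{1,1}(B\mr O_2)=\F_2u_2$ be its class. Consider the composite
\[
B\langle\gamma\rangle\times\Gm\to B\mr O_2\times B\mu_2\to B\mr O_2,
\]
where $\Gm\to B\mu_2$ classifies the form $\lambda X^2$ and the last map is multiplication. It classifies the form $\lambda X_1X_2$, with $\gamma$ exchanging $X_1$ and $X_2$. In the coordinates $(\lambda X_1,X_2)$ the form is standard and $\gamma$ acts as $\lambda\gamma\in\mr O_2(\Gm)$. So $\omega$ pulls back to the non-zero element $\gamma\mapsto\mr d\lambda/\lambda$ of
\[
H^{1,1}(B\langle\gamma\rangle\times\Gm)=\on{Hom}(\langle\gamma\rangle,\Omega^1(\Gm)).
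\]
Thus $\omega=u_2$, and $\phi(u_2)\in u_2+\partial(u_2)x+\F_2s$ has non-zero pull-back. But $u_2$ and $s$ pull back to zero, since $H^{1,1}(B\langle\gamma\rangle)=H^{1,1}(\Gm)=0$. Hence $\partial u_2\ne0$.

In de Rham cohomology, $\phi$ preserves the Hodge filtration. By the degeneration in Theorem \ref{input}(c), its associated graded is the map $\phi$ of Hodge cohomology. So if $u_{2i}$ is a lift of the Hodge class, then $\partial u_{2i}$ is a lift of $u_{2i-1}$, and we take it as the generator.
\end{proof}

\subsection{Computation of the cohomology ring}

\begin{thm}\label{thm-pso}
In each of the three theories, $H^*(B\mr{PSO}_{4m+2})\simeq R_{1,2m+1}$ as graded rings.
\end{thm}

\begin{proof}
Put $r=2m+1$. If $r=1$, then $\mr{PSO}_2\simeq\Gm$ and both sides are $\F_2[e]$. Let $r\ge3$, and consider the extension
\[
1\to\mu_2\to\mr{SO}_{2r}\to\mr{PSO}_{2r}\to1.
\]
Put $a=u_2$, $p_i=u_{2i}$ and $q_i=u_{2i-1}$, so that $A=P[a]$. The class $a$ restricts to $y_1+\dots+y_r$ on the torus, hence to $rs=s$ on $B\mu_2$. Since $A^1=0$, we get $\phi(a)=a+s$. So Proposition \ref{gysin} applies with $k=1$, and $A'/(a,\phi(a))=P[x]/(x^2)$. It shows that $\rho\tau$ is the derivation of $P$ induced by $\partial$. By Lemma \ref{partial}, $\rho\tau(p_i)=q_i$. Since $\tau\rho=0$, it follows that $\rho\tau(q_i)=0$. Thus $\rho\tau=d$.

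We now check (\ref{key}). The $b_i$ have even degree, so by Lemma \ref{homology} every element of $Z$ of odd degree lies in $I$.

First, $e$ kills every $y\in R$ of odd degree. Indeed, $\rho(y)$ lies in $Z$, hence in $I$, so $y=\tau(f)+ey'$. As $|e|=2$, the element $y'$ has smaller odd degree. By induction $ey'=0$, and so $ey=e\tau(f)=0$.

Now let $y\in\on{Ann}(e)\cap eR$ be homogeneous. If its degree is odd, then $y=0$ by what we just proved. If its degree is even, write $y=\tau(f)$ with $f$ of odd degree. Then $df=\rho(y)=0$, so $f\in I\subset\on{Im}\rho$, and $y=\tau(f)=0$. Proposition \ref{recognition} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} for $\mr{PSO}_{4m+2}$]
The ring in Theorem \ref{thm-pso} does not depend on the theory.
\end{proof}

\section{Applications to representation theory}\label{sec:rep}

In the Hodge theory, $C(S)$ is graded by the degree of forms and our classes $a$ are bihomogeneous. So (\ref{eq:gysin}) is bigraded, and the lifts in Proposition \ref{recognition} can be chosen bihomogeneous. The isomorphisms of Theorems \ref{thm-pgl} and \ref{thm-pso} then respect the following bidegrees.
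\begin{itemize}
\item For $k=1$, the classes $p_i$, $q_i$, $e$ have bidegrees $(i,i)$, $(i-1,i)$, $(1,1)$.
\item For $k=2,4$, the class $e$ has bidegree $(k/2,k/2+1)$ and $w_3$ has bidegree $(1,2)$. The other generators have bidegrees of the form $(j,j)$.
\end{itemize}
By \cite[Corollary 2.2]{Tot}, $H^{i,i+j}(B\cl G)\simeq H^j(\cl G,\on{Sym}^i\cl{\mathfrak g}^\vee)$, where $\cl{\mathfrak g}$ is the Lie algebra of $\cl G$. These groups can therefore be read off from the rings above. For example, for $j>0$ the sum
\[
\bigoplus_iH^j(\mr{PGL}_{4m+2},\on{Sym}^i\mathfrak{pgl}_{4m+2}^\vee)
\]
is a free module of rank one over $\F_2[c,b_2,\dots,b_{2m+1}]$, generated by $e^j$. This recovers the description in \cite[\S8.1]{KS}.

\begin{thebibliography}{CCV10}

\bibitem[BL21]{BL}
B.~Bhatt and S.~Li.
\newblock Totaro's inequality for classifying spaces.
\newblock arXiv:2107.04111, 2021.

\bibitem[\v CCV10]{CCV}
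M.~\v Cadek, M.~Crabb and J.~Van\v zura.
\newblock Quaternionic structures.
\newblock {\em Topology Appl.}, 157:2850--2863, 2010.

\bibitem[Kon75]{Kon}
A.~Kono.
\newblock On cohomology mod 2 of the classifying spaces of non-simply connected classical Lie groups.
\newblock {\em J. Math. Soc. Japan}, 27(2), 1975.

\bibitem[KM75]{KM1}
A.~Kono and M.~Mimura.
\newblock On the cohomology of the classifying spaces of $PSU(4n+2)$ and $PO(4n+2)$.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 10:691--720, 1975.

\bibitem[KM76]{KM2}
A.~Kono and M.~Mimura.
\newblock Cohomology mod 2 of the classifying space of $PSp(4n+2)$.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 11:535--550, 1976.

\bibitem[KP21]{KP}
D.~Kubrak and A.~Prikhodko.
\newblock $p$-adic Hodge theory for Artin stacks.
\newblock arXiv:2105.05319, 2021.

\bibitem[KS22]{KS}
D.~Kubrak and F.~Scavia.
\newblock Eilenberg--Moore spectral sequence and Hodge cohomology of classifying stacks.
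\newblock arXiv:2208.13551, 2022.

\bibitem[MR75]{MR}
S.~Marchiafava and G.~Romani.
\newblock Sui fibrati con struttura quaternionale generalizzata.
\newblock {\em Ann. Mat. Pura Appl.}, 107:131--157, 1975.

\bibitem[MT91]{MT}
M.~Mimura and H.~Toda.
\newblock {\em Topology of Lie groups, I and II}, volume 91 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, 1991.

\bibitem[Pri19]{Pri}
E.~Primozic.
\newblock Computations of de Rham cohomology rings of classifying stacks at torsion primes.
\newblock arXiv:1909.13413, 2019.

\bibitem[Tod87]{Tod}
H.~Toda.
\newblock Cohomology of classifying spaces.
\newblock In {\em Homotopy theory and related topics (Kyoto, 1984)}, volume 9 of {\em Adv. Stud. Pure Math.}, pages 75--108. North-Holland, 1987.

\bibitem[Tot18]{Tot}
B.~Totaro.
\newblock Hodge theory of classifying stacks.
\newblock {\em Duke Math. J.}, 167(8):1573--1621, 2018.

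\end{thebibliography}

\end{document}
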